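\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The inverse problem for the additive energy of sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The additive energy of a set of $n$ integers lies between $2n^2-n$ and $(2n^3+n)/3$ and is congruent to $n$ modulo $4$. Hegyv\'ari asked which values occur. We answer this question for all sufficiently large $n$. Of the $\binom n3+1$ candidates, exactly $\frac23n^{3/2}+\Theta(n^{5/4})$ are missing, the smallest of them lies $4n^{3/2}+\Theta(n^{5/4})$ below the maximum, and the missing values are described by an explicit statistic on pairs of partitions. For the $h$-fold energy, with $h$ fixed, we show that almost every integer below the maximum that satisfies one necessary congruence is attained.
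\end{abstract}

\maketitle

\section{Introduction}

The additive energy is one of the basic measures of structure in additive combinatorics; see \cite[Chapter 2]{TaoVu}. For a finite set $A\subset\Z$, it is defined by
\[
    E(A)=\bigl|\{(a_1,a_2,b_1,b_2)\in A^4: a_1+a_2=b_1+b_2\}\bigr|.
\]
Among sets of size $n$, Sidon sets have the least energy, namely $2n^2-n$, and arithmetic progressions have the greatest, namely
\[
    M_n=\frac{2n^3+n}{3}.
\]
More generally, the \emph{$h$-fold energy} $E_h(A)$ is the number of solutions of
\[
    a_1+\dots+a_h=b_1+\dots+b_h
\]
with all variables in $A$, so that $E_2=E$.

We are concerned with the values taken between the extremes, that is, with the set
\[
    \cE_h(n)=\{E_h(A):A\subset\Z,\ |A|=n\}.
\]
For the size of $A+A$ the corresponding question is easy, since every integer between the trivial bounds occurs; see \cite{Nathanson} for this and for related range problems. The problem of determining $\cE_2(n)$ was raised by Hegyv\'ari \cite{Hegyvari}, who observed that $E(A)\equiv|A|\pmod 4$. Call an integer \emph{admissible} if it lies in $[2n^2-n,M_n]$ and is congruent to $n$ modulo $4$. There are $\binom n3+1$ admissible integers. Hegyv\'ari showed that those in $[2n^2-n+66,\,M_{\lfloor n/3\rfloor}-66]$ belong to $\cE_2(n)$, and he found $\Omega(n^2)$ larger values. This accounts for a proportion $\frac1{27}+o(1)$ of the admissible integers, and we know of no later improvement. Our first result shows that very few values are missing, and locates them.

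\begin{theorem}\label{t:gaps}
Let $\cM_n$ be the set of admissible integers that do not belong to $\cE_2(n)$. For all sufficiently large $n$,
\[
    |\cM_n|=\tfrac23n^{3/2}+\Theta(n^{5/4})
    \qquad\text{and}\qquad
    M_n-\min\cM_n=4n^{3/2}+\Theta(n^{5/4}).
\]
\end{theorem}

Here $\Theta(n^{5/4})$ stands for a quantity lying between two positive constant multiples of $n^{5/4}$. A similar picture, with exceptional windows of length of order $n^{3/2}$ in a range of length $\binom n3$, was found by Kittipassorn and M\'esz\'aros \cite{KM} for the number of frustrated triangles in a graph.

The set $\cE_2(n)$ can in fact be described exactly. In Section~\ref{s:prelim} we define finite sets $\Omega_0,\Omega_1,\dots$ of integers, independent of $n$. The set $\Omega_j$ consists of the values of an explicit statistic on pairs of partitions of total size $j$. The first few are
\[
    \Omega_0=\{0\},\qquad \Omega_1=\{2\},\qquad \Omega_2=\{5,6\},\qquad \Omega_3=\{9,10,12\}.
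\]

\begin{theorem}\label{t:exact}
Let $n$ be sufficiently large and let $0\le D\le\binom n3$ be an integer. Then $M_n-4D\in\cE_2(n)$ if and only if either $D\ge2n^{3/2}$, or $jn-D\in\Omega_j$ for some $0\le j\le3\sqrt n$.
\end{theorem}

For higher energies, the modulus $4$ is replaced by
\[
    m_h=\begin{cases}2p&\text{if $h$ is a power of the prime $p$},\\ 2&\text{otherwise.}\end{cases}
\]
Our last result shows that this congruence is asymptotically the only obstruction.

\begin{theorem}\label{t:higher}
Let $h\ge2$. Every element of $\cE_h(n)$ is congruent to $n$ modulo $m_h$ and is at most $E_h([n])$. Conversely, there is a constant $C_h$ such that $\cE_h(n)$ contains every integer congruent to $n$ modulo $m_h$ in the interval
\[
    \bigl[C_hn^{2h-2},\ E_h([n])-C_hn^{2h-1-1/(2h-1)}\bigr].
\]
In particular, $|\cE_h(n)|=(1+o(1))E_h([n])/m_h$ as $n\to\infty$.
\end{theorem}

Every finite subset of a torsion-free abelian group has the same energies $E_2,\dots,E_h$ as some set of integers of the same size. All three theorems therefore hold in any non-trivial torsion-free abelian group.

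\subsection*{Overview of the arguments}
Write $E(A)=M_n-4D(A)$. A short argument with palindromes shows that if $D(A)\le2n^{3/2}$, then $A$ is an arithmetic progression with some holes near its two ends. The holes at each end encode a partition. If the two partitions have total size $j$, then
\[
    D(A)=jn-\Phi,
\]
where $\Phi$ depends only on the partitions and satisfies $\frac14j^{3/2}\le\Phi\le j^2+j$. Thus the small values of $D$ form clusters, and the clusters cannot merge until $j\approx\sqrt n$.

The main task is to show that each cluster is almost a full interval. We prove that $\Phi$ is a quadratic polynomial in the positions of the holes, minus a count of additive configurations among them. We choose the holes so that this count is known. Moving four of them by $t,-t,-t,t$ then preserves $j$ and adds twice a triangular number to $\Phi$. Three such moves fill an interval of one parity, by Gauss's theorem on triangular numbers, and these intervals overlap as a further hole is moved. Local modifications following a finite-difference pattern, combined with an overlapping of intervals, were used by Beker and Mrazovi\'c \cite{BM} in the inverse problem for the Steiner--Wiener index of trees. We use this technique and keep their term \emph{switch}.

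For Theorem~\ref{t:higher} we need switches of a different kind. The sets $\{0,1,h\}$ and $\{0,1,h+1\}$ have the same $d$-fold energy for $d<h$, and their $h$-fold energies differ by $2h$. Taking products with progressions gives independent switches at every scale. The residue modulo $2h$ is then corrected by switches of lower order. For $h=2$, the smallest of these switches appears in \cite{Hegyvari}.

\subsection*{Organisation of the paper}
Section~\ref{s:prelim} introduces the statistic $\Phi$ and relates it to the energy. Section~\ref{s:stability} describes the sets of nearly maximal energy. Theorems~\ref{t:gaps} and~\ref{t:exact} are proved in Section~\ref{s:main}. Theorem~\ref{t:higher} is proved in Section~\ref{s:higher}, which uses only the first two identities on free unions and products from Section~\ref{s:prelim}. Section~\ref{s:further} lists some open problems, and Appendix~\ref{s:formula} proves the closed formula for $\Phi$.

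\subsection*{Notation}
We write $\N=\{1,2,\dots\}$ and $[m]=\{1,\dots,m\}$. Intervals consist of integers unless the context says otherwise. The statements $f=O(g)$ and $f\ll g$ mean that $|f|\le Cg$ for a constant $C$. Such constants are absolute unless a dependence is indicated. The exponent of a prime $p$ in $d$ is denoted by $v_p(d)$.

\section{Preliminaries}\label{s:prelim}

Let $A\subset\Q$ have size $n$. Put
\[
    q(A)=\bigl|\{(a,b,c)\in A^3:a<b<c,\ a+c-b\in A\}\bigr|,
    \qquad D(A)=\binom n3-q(A).
\]
We call $D(A)$ the \emph{deficit} of $A$. It counts the triples $a<b<c$ in $A$ with $a+c-b\notin A$, and it is invariant under invertible affine maps. There are $2n^2-n$ solutions of $a_1+a_2=b_1+b_2$ in which one side is a rearrangement of the other. In every other solution, one side consists of the least and the greatest of the four terms, and the terms on the other side lie strictly between them. Choosing that side and its order gives
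\begin{equation}\label{eq:deficit}
    E(A)=2n^2-n+4q(A)=M_n-4D(A).
\end{equation}

It is convenient to allow subsets of $\Z^r$. For a finite such set and fixed $h$, the map $x\mapsto\sum_ix_iK^i$ preserves the size and all $E_d$ with $d\le h$ once $K$ is large, so no new values arise. The \emph{free union} of $A\subset\Z^r$ and $B\subset\Z^s$ is
\[
    A\oplus B=\{(a,0,0):a\in A\}\cup\{(0,b,1):b\in B\}\subset\Z^r\times\Z^s\times\Z.
\]
A solution in $A\oplus B$ has equally many terms from $B$ on its two sides. With the convention $E_0=1$, we therefore have
\begin{equation}\label{eq:free}
    E_d(A\oplus B)=\sum_{i=0}^d\binom di^2E_i(A)E_{d-i}(B),
    \qquad E_d(A\times B)=E_d(A)E_d(B).
\end{equation}
The energies of an iterated free union do not depend on the order of the summands. By \eqref{eq:deficit} and \eqref{eq:free}, $q$ is additive under free unions.

We next describe intervals with holes near their ends.

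\begin{definition}
A \emph{profile} is a finite, possibly empty, set $Y=\{y_1<\dots<y_s\}\subset\N$. Put $S_Y=\Z_{\ge0}\setminus Y$ and
\[
    x_k=y_k-k+1=|\{u\in S_Y:u<y_k\}|,\qquad w(Y)=\sum_{k=1}^sx_k.
\]
We call $w(Y)$ the \emph{weight} of $Y$. For $t\ge1$, let
\begin{align*}
    \nu_t(Y)&=|\{y\in Y:y-t\in S_Y\}|,\\
    T(Y)&=|\{(y,u,v)\in Y\times S_Y\times S_Y:u,v<y,\ u+v-y\in S_Y\}|.
\end{align*}
Finally, for profiles $Y$ and $Y'$, define
\begin{align*}
    \Phi(Y)&=\sum_{t\ge1}\bigl(t\nu_t(Y)+\nu_t(Y)^2\bigr)+T(Y),\\
    \Phi(Y,Y')&=\Phi(Y)+\Phi(Y')+2\sum_{t\ge1}\nu_t(Y)\nu_t(Y'),
\end{align*}
and let $\Omega_j=\{\Phi(Y,Y'):w(Y)+w(Y')=j\}$.
\end{definition}

Note that $\sum_t\nu_t(Y)=w(Y)$ and $\Phi(Y,\emptyset)=\Phi(Y)$. The numbers $x_k$ are the parts of a partition of $w(Y)$, and $\nu_t(Y)$ is its number of hooks of length $t$.

Suppose that $Y,Y'\subset[\ell]$ and $n\ge3\ell+2$. With $N=n-1+|Y|+|Y'|$, we define the $n$-element set
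\[
    A_n(Y,Y')=[0,N]\setminus\bigl((N-Y)\cup Y'\bigr).
\]

\begin{lemma}\label{l:deficit}
In this situation,
\[
    D\bigl(A_n(Y,Y')\bigr)=\bigl(w(Y)+w(Y')\bigr)n-\Phi(Y,Y').
\]
\end{lemma}

\begin{proof}
Write $A=A_n(Y,Y')$ and $r(t)=|\{a\in A:a+t\in A\}|$. We first show that
\begin{equation}\label{eq:r}
    r(t)=n-t-\nu_t(Y)-\nu_t(Y')\qquad(1\le t\le\ell).
\end{equation}
Exactly $\nu_t(Y')$ elements $a\in A$ have $a+t\in Y'$. Since $N>3\ell$, the other elements with $a+t\notin A$ are the numbers $N-u$ with $u\in S_Y$ and $u-t\notin S_Y$. Along each residue class modulo $t$, the indicator of $S_Y$ is $0$ far to the left and $1$ far to the right. It therefore steps up once more often than it steps down. There are $\nu_t(Y)$ downward steps in all, so there are $t+\nu_t(Y)$ such $u$. This proves \eqref{eq:r}.

Substituting $d=a+c-b$, we see that $D(A)$ counts the triples $a<d<c$ with $a,c\in A$, $d\notin A$ and $a+c-d\in A$. Consider those with $d=N-y$, where $y\in Y$. Then $c=N-u$ for some $u\in S_Y$ with $u<y$. Put $t=c-d=y-u$. The number of choices for $a$ is $r(t)$ minus the number of $a>d$ with $a,a+t\in A$. The latter are the numbers $N-v$ with $v\in S_Y$, $v<y$ and $u+v-y\in S_Y$. Hence the triples under consideration number
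\[
    \sum_t\nu_t(Y)r(t)-T(Y).
\]
By reflection, the triples with $d\in Y'$ are counted by the same expression for $Y'$. Adding the two and using \eqref{eq:r} gives the result.
\end{proof}

The following closed formula is the basis of our construction. Its proof is an induction on the number of holes, which we give in Appendix~\ref{s:formula}.

\begin{lemma}\label{l:formula}
For every profile $Y=\{y_1<\dots<y_s\}$,
\[
    \Phi(Y)=w(Y)+\sum_{k=1}^s\bigl(x_k^2+2(s-k)x_k\bigr)-K(Y),
\]
where
\[
    K(Y)=|\{(u,v,y)\in Y^3:u,v<y,\ u+v-y\in S_Y\}|.
\]
In particular, $\Phi(Y)\equiv K(Y)\pmod2$.
\end{lemma}

We end this section with some bounds.

\begin{lemma}\label{l:bounds}
Let $Y,Y'\subset[\ell]$ be profiles of total weight $j$.
\begin{enumerate}
\item We have $\frac14j^{3/2}\le\Phi(Y,Y')\le\min(j^2+j,\,4\ell j)$.
\item If $Y\ne\emptyset$, then $\max Y\le w(Y)$ and $\max Y\le\sqrt{8\Phi(Y)}$.
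\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_t=\nu_t(Y)+\nu_t(Y')$. Then $\sum_t\mu_t=j$ and
\[
    \Phi(Y,Y')=\sum_t(t\mu_t+\mu_t^2)+T(Y)+T(Y').
\]
If the terms with $t>\sqrt j$ contribute at least half of $\sum_t\mu_t$, then $\sum_tt\mu_t\ge\frac12j^{3/2}$. Otherwise the Cauchy--Schwarz inequality gives $\sum_t\mu_t^2\ge\frac14j^{3/2}$. The bound $4\ell j$ follows because $\mu_t\le2\ell$, $\mu_t=0$ for $t>\ell$, and $T(Y)+T(Y')\le\ell j$. Since every $x_k$ is at least $1$, Lemma~\ref{l:formula} gives $\Phi(Y)\le w(Y)^2+w(Y)$. The cross term in $\Phi(Y,Y')$ is at most $2w(Y)w(Y')$, so $\Phi(Y,Y')\le j^2+j$.

For (2), note that $y_s=x_s+s-1\le w(Y)$. Moreover, $\nu_t(Y)\ge1$ for the $s$ values $t\in Y$, and also for the $x_s$ values $t=y_s-u$ with $u\in S_Y$ and $u<y_s$. One of $s$ and $x_s$ is at least $y_s/2$, so $\sum_tt\nu_t(Y)\ge y_s^2/8$.
\end{proof}

\section{Sets of nearly maximal energy}\label{s:stability}

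We now show that every set with a small deficit is of the form considered above.

\begin{proposition}\label{p:stability}
Let $n$ be sufficiently large, and let $A\subset\Z$ have size $n$ and deficit $D(A)\le2n^{3/2}$. Then $A$ is an affine image of $A_n(Y,Y')$ for some profiles $Y,Y'$ of total weight at most $3\sqrt n$.
\end{proposition}

\begin{proof}
Write $A=\{a_1<\dots<a_n\}$ and $\delta_r=a_{r+1}-a_r$. Call a pair $(i,k)$ with $i<k$ \emph{symmetric} if $\{a_i,\dots,a_k\}$ is preserved by $x\mapsto a_i+a_k-x$. If $(i,k)$ is not symmetric, then $D(A)$ counts some triple $(a_i,b,a_k)$. Hence at most $D(A)$ pairs are not symmetric.

Let $m=\lfloor\sqrt2\,n^{3/4}\rfloor+1$, so that $m^2>D(A)$. Consider the $m^2$ disjoint couples
\[
    \{(i,k),(i,k+1)\},\qquad i\in[m],\quad k\in\{n-1,n-3,\dots,n-2m+1\}.
\]
In one of them both pairs are symmetric. For this couple,
\[
    \delta_r=\delta_{i+k-1-r}=\delta_{r+1}\qquad(i\le r<k).
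\]
Thus $a_i,\dots,a_{k+1}$ is an arithmetic progression, and it omits fewer than $3m$ elements of $A$. After an affine map of $\Q$, we may assume that this progression is $P=\{0,\dots,p-1\}$. The other elements of $A$ are then negative or greater than $p-1$.

Let $c\in A$ exceed $p-1$. Suppose that $t\le p/2$ is a positive integer with $c-t\notin A$. Then $D(A)$ counts all triples $(a,a+t,c)$ with $a,a+t\in P$, and there are at least $p/2$ of these. So there are at most $2D(A)/p=O(\sqrt n)$ such $t$. Also, fewer than $3m$ values of $t$ have $c-t\in A\setminus P$. It follows that $c-t\in P$ for some positive integer $t=O(n^{3/4})$. In other words, $c$ is an integer and $c\le p+O(n^{3/4})$. The same reasoning applies to the negative elements of $A$.

Therefore $A$ is a translate of $A_n(Y,Y')$, where $Y,Y'\subset[\ell]$ and $\ell=O(n^{3/4})$. If $j$ is the total weight, then Lemmas~\ref{l:deficit} and~\ref{l:bounds} give $j(n-4\ell)\le D(A)\le2n^{3/2}$. Hence $j\le3\sqrt n$ for large $n$.
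\end{proof}

\section{Proof of Theorems~\ref{t:gaps} and~\ref{t:exact}}\label{s:main}

In this section, an integer is called \emph{attained} if it is the deficit of a set of $n$ integers. The remaining integers in $[0,\binom n3]$ are called \emph{gaps}. Both theorems will be deduced from the next statement, which says that the first two bounds in Lemma~\ref{l:bounds}(1) nearly describe $\Omega_j$.

\begin{proposition}\label{p:interval}
There is a constant $C_0\ge1$ such that, for every $j\ge1$, each integer in
\[
    [C_0j^{3/2},\ j^2-C_0j^{3/2}]
\]
equals $\Phi(Y)$ for some profile $Y$ of weight $j$.
\end{proposition}

We postpone the proof to the end of the section. Put $C_1=C_0+1$.

\begin{corollary}\label{c:bulk}
For sufficiently large $n$, every integer in $\bigl[n^{3/2}+C_1n^{5/4},\binom n3\bigr]$ is attained.
\end{corollary}

\begin{proof}
First let $n^{3/2}+C_1n^{5/4}\le D\le n^2$. Take the least $j\ge1$ with $jn-C_0j^{3/2}\ge D$. For large $n$ we have
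\[
    \sqrt n+C_1n^{1/4}\le j\le2n.
\]
By minimality, $\varphi=jn-D$ satisfies
\[
    C_0j^{3/2}\le\varphi<n+C_0j^{3/2}.
\]
The function $j^2-2C_0j^{3/2}$ is increasing in the relevant range. At $j=\sqrt n+C_1n^{1/4}$ it equals $n+2n^{3/4}+O(\sqrt n)$, which exceeds $n$. Hence $\varphi\le j^2-C_0j^{3/2}$, and Proposition~\ref{p:interval} provides a profile $Y$ of weight $j$ with $\Phi(Y)=\varphi$. As $\varphi=O(n^{3/2})$, Lemma~\ref{l:bounds}(2) gives $\max Y=O(n^{3/4})$. So Lemma~\ref{l:deficit} applies, and $A_n(Y,\emptyset)$ has deficit $D$.

To treat larger deficits, let $Q_n$ be the set of values of $q(A)$ with $|A|=n$. Free union with a point shows that $Q_m\subset Q_n$ for $m\le n$. By the previous paragraph, there is an $n_0$ such that $Q_n$ contains the intervals
\[
    \Bigl[\binom m3-m^2,\ \binom m3-2m^{3/2}\Bigr],\qquad n_0\le m\le n.
\]
After increasing $n_0$, consecutive intervals overlap, because $\binom m2+2m^{3/2}\le(m+1)^2$. Finally, a free union of three-term progressions and points shows that $Q_n$ contains $[0,n/3]$. For $n\ge3\binom{n_0}{3}$, these intervals cover $[0,\binom n3-2n^{3/2}]$. Together with the first paragraph, this proves the corollary.
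\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
By \eqref{eq:deficit}, we must decide when $D$ is attained. If $D\ge2n^{3/2}$, it is attained by Corollary~\ref{c:bulk}. Profiles of total weight $j\le3\sqrt n$ lie in $[j]$ by Lemma~\ref{l:bounds}(2). So Lemma~\ref{l:deficit} shows that every element of $jn-\Omega_j$ is attained. Conversely, if $D<2n^{3/2}$ is attained, then it has this form by Proposition~\ref{p:stability} and Lemma~\ref{l:deficit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gaps}]
The elements of $\cM_n$ are the numbers $M_n-4D$ for which $D$ is a gap. By Corollary~\ref{c:bulk}, every gap is less than $n^{3/2}+C_1n^{5/4}$.

To bound the number of gaps from above, put $\alpha_j=jn-C_0j^{3/2}$ and $J=\lceil\sqrt n+(C_1+1)n^{1/4}\rceil$. For large $n$ we have $0=\alpha_0<\alpha_1<\dots<\alpha_J$, and all gaps lie in $(\alpha_0,\alpha_J]$. By Proposition~\ref{p:interval} and Theorem~\ref{t:exact}, every integer in $[jn-j^2+C_0j^{3/2},\alpha_j]$ is attained. Thus $(\alpha_{j-1},\alpha_j]$ contains at most
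\[
    \max(n-j^2,0)+2C_0j^{3/2}+1
\]
gaps. Summing over $j\le J$ gives at most $\frac23n^{3/2}+O(n^{5/4})$ gaps.

For the lower bounds, Theorem~\ref{t:exact} and Lemma~\ref{l:bounds}(1) show that each attained value below $2n^{3/2}$ lies in one of the real intervals
\[
    I_j=\bigl[jn-j^2-j,\ jn-\tfrac14j^{3/2}\bigr],\qquad0\le j\le3\sqrt n.
\]
Both endpoints of $I_j$ increase with $j$ in this range. For $1\le j\le\frac32\sqrt n$, the left endpoint of $I_j$ minus the right endpoint of $I_{j-1}$ is
\[
    \lambda_j=n-j^2-j+\tfrac14(j-1)^{3/2},
\]
and every integer strictly between these two points is a gap when $\lambda_j>0$. The number of gaps is therefore at least
\[
    \sum_{1\le j\le\sqrt n}(\lambda_j-1)=\tfrac23n^{3/2}+\tfrac1{10}n^{5/4}+O(n).
\]
Moreover, for $j=\lfloor\sqrt n+\frac1{10}n^{1/4}\rfloor$ we have $\lambda_j=\frac1{20}n^{3/4}+O(\sqrt n)>1$. Hence there is a gap of size $n^{3/2}+\frac1{10}n^{5/4}+O(n)$, which completes the proof.
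\end{proof}

It remains to construct the profiles. They consist of a block of consecutive holes, which absorbs surplus weight, thirteen holes used for fine adjustment, and one deep hole used for coarse adjustment.

\begin{proof}[Proof of Proposition~\ref{p:interval}]
We may assume that $j$ is large, since for bounded $j$ the interval is empty once $C_0$ is large. Define $\omega_1<\dots<\omega_{13}$ by $\omega_{13}=10^{10}+10^9$ and
\[
    (\omega_{4i+1},\dots,\omega_{4i+4})=10^{10}(1,1,1,1)+1000^i\,(100,101,110,111),\qquad i=0,1,2.
\]
Then $2\omega_1>\omega_{13}$. No carries occur when two of these numbers are added. So the only non-trivial coincidences between sums of two of them are
\begin{equation}\label{eq:omega}
    \omega_{4i+1}+\omega_{4i+4}=\omega_{4i+2}+\omega_{4i+3},\qquad i=0,1,2.
\end{equation}
Let $L\ge100$ be a constant to be chosen later, and put $R=\lceil L\sqrt j\rceil$. We consider profiles
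\[
    Y=[a,2a-1]\cup\{z_1,\dots,z_{14}\},
\]
where
\begin{align*}
    (z_{4i+1},\dots,z_{4i+4})&=R(\omega_{4i+1},\dots,\omega_{4i+4})+(1+t_i,-t_i,-t_i,t_i)\qquad(i=0,1,2),\\
    z_{13}&=R\omega_{13}+b,\qquad z_{14}=z.
\end{align*}
The parameters are integers satisfying
\begin{equation}\label{eq:ranges}
    8\le a\le R/20,\qquad0\le b\le R/10,\qquad|t_i|\le R/20,\qquad z\ge3R\omega_{13}.
\end{equation}
In particular, $|z_k-R\omega_k|\le R/10$ for $k\le13$, and $2a-1<z_1<\dots<z_{14}$.

We first compute $K(Y)$, sorting the triples $(u,v,y)$ by the value of $y$.
\begin{itemize}
\item Let $y=a+m$ with $0\le m<a$. The condition is $(u-a)+(v-a)<m$, which gives $\binom{m+1}2$ triples. The total over $m$ is $\binom{a+1}3$.
\item Let $y=z_{14}$. Then $u+v-y\le2z_{13}-z<0$, so there are no triples.
\item Let $y=z_k$ with $k\le13$. Every smaller element of $Y$ is at most $y-4R/5$. So if $u$ or $v$ is less than $2a$, then $u+v-y<0$. Otherwise
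\[
    u+v-y\ge R(2\omega_1-\omega_{13})-3R/10>2a.
\]
This number lies in $S_Y$ unless it is one of $z_1,\dots,z_{13}$. That would give a non-trivial coincidence of sums among these thirteen numbers, and hence among the corresponding $\omega$'s. It would have to be one of \eqref{eq:omega}, but
\[
    z_{4i+1}+z_{4i+4}-z_{4i+2}-z_{4i+3}=1+4t_i\ne0.
\]
So there are exactly $(k-1)^2$ triples.
\end{itemize}
Consequently $K(Y)=\binom{a+1}3+650$. By Lemma~\ref{l:formula}, $\Phi(Y)$ is even if $a\equiv0\pmod4$ and odd if $a\equiv2\pmod4$.

The first $a$ of the numbers $x_k$ are equal to $a$, and $x_{a+k}=z_k-a-k+1$ for $1\le k\le14$. This gives
\[
    w(Y)=(a-7)^2+b+z+R\sum_{k=1}^{13}\omega_k-137.
\]
Completing the square in Lemma~\ref{l:formula} gives
\begin{equation}\label{eq:family}
    \Phi(Y)=w(Y)+P(a)+\sum_{k=1}^{14}\xi_k^2,\qquad\xi_k=z_k-a+15-2k,
\end{equation}
where $P$ is a fixed cubic polynomial.

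Now fix $\varepsilon\in\{0,2\}$, and put
\[
    j'=j-R\sum_{k=1}^{13}\omega_k+137,\qquad z^-=3R\omega_{13},\qquad z^+=j'-9.
\]
For $z^-\le z\le z^+$, let $a\ge8$ be the largest integer with $a\equiv\varepsilon\pmod4$ and $(a-7)^2\le j'-z$. Let $b=j'-z-(a-7)^2$. Then $w(Y)=j$. We also have $a\le\sqrt j+7$ and $0\le b<8a-40$, so \eqref{eq:ranges} holds for large $j$. Write $F(z)$ for the value of $\Phi(Y)$ when $t_0=t_1=t_2=0$. Its parity depends only on $\varepsilon$.

The parameters $t_i$ act as independent switches. At $t_i=0$ we have
\[
    \xi_{4i+1}-\xi_{4i+2}-\xi_{4i+3}+\xi_{4i+4}=1,
\]
so \eqref{eq:family} yields
\[
    \Phi(Y)=F(z)+2\sum_{i=0}^2t_i(2t_i+1).
\]
As $t$ runs over $\Z$, the number $t(2t+1)$ runs over all triangular numbers, and it is at least $t^2$. By Gauss's theorem, every non-negative integer is a sum of three triangular numbers. Hence profiles of weight $j$ realise
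\begin{equation}\label{eq:window}
    \text{every integer in }[F(z),F(z)+R^2/200]\text{ with the parity of }F(z).
\end{equation}

Finally, we vary $z$. When $z$ increases by one, $a$ stays the same or decreases by four, and $b$ changes by $O(\sqrt j)$. So $P(a)$ and $\xi_{14}^2$ change by $O(j)$. For $k\le13$, the number $\xi_k$ is $O(R)$ and changes by $O(\sqrt j)$. Thus
\[
    |F(z+1)-F(z)|\le CR\sqrt j
\]
for an absolute constant $C$, independent of $L$. We now fix $L=\max(100,200C)$, which makes this bound at most $R^2/200$. By \eqref{eq:family},
\[
    F(z^-)=O(j^{3/2})\qquad\text{and}\qquad F(z^+)\ge j^2-O(j^{3/2}).
\]

Let $\varphi\in[C_0j^{3/2},j^2-C_0j^{3/2}]$, and choose $\varepsilon$ so that $F$ has the parity of $\varphi$. If $C_0$ is large enough, then $F(z^-)\le\varphi<F(z^+)$. Take the last $z$ with $F(z)\le\varphi$. Then $\varphi<F(z+1)\le F(z)+R^2/200$, so $\varphi$ is realised by \eqref{eq:window}.
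\end{proof}

\section{Proof of Theorem~\ref{t:higher}}\label{s:higher}

Fix $h\ge2$. In this section, implicit constants may depend on $h$, and all sets are finite subsets of some $\Z^r$.

Let $|A|=n$. For a multiset $\alpha$ of $d$ elements of $A$, let $M(\alpha)$ be its number of orderings. Order such multisets lexicographically by their vectors of multiplicities. Then
\[
    E_d(A)=\tau_d(n)+2N_d(A),\qquad\tau_d(n)=\sum_\alpha M(\alpha)^2,\qquad N_d(A)=\sum_{\alpha\prec\beta}M(\alpha)M(\beta),
\]
where the last sum is restricted to pairs with equal sums. The term $\tau_d(n)$ depends only on $d$ and $n$, and $N_1(A)=0$. Put $g=m_h/2$. It is classical that $g$ is the greatest common divisor of the numbers $\binom hi$ with $0<i<h$; see \cite{Ram}.

\begin{lemma}\label{l:necessary}
Let $|A|=n$.
\begin{enumerate}
\item We have $E_h(A)\equiv\tau_h(n)\equiv n\pmod{m_h}$.
\item If $p$ is a prime dividing $d$, then $N_d(A)\equiv N_{d/p}(A)\pmod{p^{v_p(d)}}$.
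\item We have $E_h(A)\le E_h([n])$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha$ is a non-constant multiset of size $h$, then $M(\alpha)$ is a multiple of some $\binom hi$ with $0<i<h$, and so of $g$. Two different constant multisets have different sums. Hence $g\mid N_h(A)$. Likewise $\tau_h(n)\equiv n\pmod{g^2}$, while $\tau_h(n)\equiv\sum_\alpha M(\alpha)=n^h\equiv n\pmod2$. This proves (1).

The number $N_d(A)$ counts pairs of $d$-tuples with equal sums whose multisets satisfy $\alpha\prec\beta$. The cyclic group of order $p^{v_p(d)}$ acts on these pairs by rotating both tuples. An orbit has less than full size exactly when its elements are fixed by the subgroup of order $p$. This means that both tuples are $p$-fold repetitions, and there are $N_{d/p}(A)$ such pairs. This proves (2).

For (3), we may take $A=\{a_1<\dots<a_n\}\subset\Z$. The function
\[
    (i_1,\dots,i_{2h})\mapsto\sum_{k\le h}a_{i_k}-\sum_{k>h}a_{n+1-i_k}
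\]
on $[n]^{2h}$ is strictly increasing in each coordinate. Its zero set is therefore an antichain of size $E_h(A)$. By the theorem of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK}, no antichain in a product of chains is larger than the middle level. Here that level has $E_h([n])$ elements.
\end{proof}

\begin{definition}
Let $2\le d\le h$ and let $P$ be a non-empty finite set. A \emph{switch of level $d$ and shape $P$} is a summand of a free union which equals $\{0,1,h+1\}\times P$ when \emph{off} and $\{0,1,d\}\times P$ when \emph{on}.
\end{definition}

For $e\ge2$, two different multisets of $i$ elements of $\{0,1,e\}$ can have equal sums only if one of them contains $1$ at least $e$ times. So $N_i(\{0,1,e\})=0$ for $i<e$. For $i=e$, the only such pair is $\{1,\dots,1\}$, $\{0,\dots,0,e\}$, which gives $N_e(\{0,1,e\})=e$. By \eqref{eq:free}, turning on a switch of level $d$ and shape $P$ has the following effect on the whole set, whatever the other summands are:
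\begin{equation}\label{eq:switch}
    \text{the size and all $N_i$ with $i<d$ are unchanged, and $N_d$ increases by $dE_d(P)$.}
\end{equation}

Switches of level $h$ cannot change $N_h$ modulo $h$. The next lemma does this with the lower levels.

\begin{lemma}\label{l:residue}
Suppose that a free union contains, for each $2\le d<h$, at least $h$ switches of level $d$ whose shape is a point, all of them off. Then for every multiple $r$ of $g$, some of them can be turned on so that $N_h\equiv r\pmod h$.
\end{lemma}

\begin{proof}
We will arrange that
\begin{equation}\label{eq:levels}
    N_{h/p^i}\equiv r\pmod{p^{v_p(h)-i+1}}
\end{equation}
for every prime $p\mid h$ and every $1\le i\le v_p(h)$. The cases $i=1$, with Lemma~\ref{l:necessary}(2), then give the result.

The levels $d=h/p^i$ are distinct, and we treat them in increasing order. By \eqref{eq:switch}, later steps do not disturb earlier ones. If $d=1$, then $h=p^i$ and $g=p$, so \eqref{eq:levels} holds because $N_1=0$. Let $d>1$ and put $v=v_p(d)=v_p(h)-i$. We have $N_d\equiv r\pmod{p^v}$. This is trivial if $v=0$, and otherwise it follows from Lemma~\ref{l:necessary}(2) and the step at level $d/p$. Each switch of level $d$ adds $d$ to $N_d$. As $v_p(d)=v$, turning on fewer than $p$ of them achieves $N_d\equiv r\pmod{p^{v+1}}$, which is \eqref{eq:levels}.
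\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:higher}]
The first assertion is contained in Lemma~\ref{l:necessary}. For the converse we may assume that $n$ is large, by increasing $C_h$. We use three elementary estimates. First, the Cauchy--Schwarz inequality gives $E_h([m])\ge m^{2h-1}/h$. Second, $E_h([2m])\le4^hE_h([m])$, by the triangle inequality for the $L^{2h}$ norm of the associated exponential sums. Third, a given point of a set of size at most $n$ occurs in at most $2hn^{2h-2}$ solutions. So adding, removing or replacing one point changes $E_h$ by at most that amount.

Put
\[
    \Delta=2h^3n^{2h-2},\qquad\theta=\frac{2h-2}{2h-1}.
\]
Let $R=2^k$ be the least power of two with $R^{2h-1}\ge3h\Delta$. Then $n^\theta\le R\ll n^\theta$ and $E_h([R])\ge3\Delta$. Let $W$ be the free union of the following switches, all off:
\begin{itemize}
\item $h$ switches of level $d$ whose shape is a point, for each $2\le d<h$;
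\item $4^h$ switches of level $h$ and shape $[2^i]$, for each $0\le i\le k$.
\end{itemize}
We have $|W|\ll R$. By induction on $i$ and the second estimate, the subset sums of the numbers $E_h(P)$, over the switches of level $h$ with $|P|\le2^i$, include every integer in $[0,4^hE_h([2^i])]$. By \eqref{eq:switch}, the switches of level $h$ can therefore increase $E_h$ by any multiple of $2h$ in $[0,3\Delta]$.

For $0\le m\le n-|W|$, let $A_m$ be the free union of $[m]$, $W$ and $n-|W|-m$ single points. Put $B(m)=E_h(A_m)$. The third estimate gives $|B(m+1)-B(m)|\le\Delta$, and also
\[
    B(n-|W|)\ge E_h([n-|W|])\ge E_h([n])-O(n^{2h-2+\theta}).
\]
At the other end, $E_i(W)\le|W|^{2i-1}$ for $i\ge1$, and a free union of at most $n$ points has $i$-fold energy at most $i!\,n^i$. Since $R^2\ge n$, \eqref{eq:free} gives
\[
    B(0)\ll n^h+\sum_{i=1}^hn^{h-i}R^{2i-1}\ll n^h+R^{2h-1}\ll n^{2h-2}.
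\]

Let $U\equiv n\pmod{m_h}$ lie in the interval of the theorem, and note that $2h-2+\theta=2h-1-1/(2h-1)$. If $C_h$ is large enough, then $B(0)+\Delta\le U\le B(n-|W|)$. Take the last $m$ with $B(m)\le U-\Delta$. Then
\[
    \Delta\le U-B(m)\le2\Delta.
\]
By Lemma~\ref{l:necessary}(1), $r=(U-\tau_h(n))/2$ is a multiple of $g$. Apply Lemma~\ref{l:residue} to $A_m$ with this $r$. It replaces at most $h^2$ points, so it changes $E_h$ by at most $\Delta$. The resulting set $A'$ satisfies
\[
    0\le U-E_h(A')\le3\Delta\qquad\text{and}\qquad U-E_h(A')\equiv0\pmod{2h}.
\]
Turning on suitable switches of level $h$ now produces a set of size $n$ with $h$-fold energy $U$.

The asymptotic formula for $|\cE_h(n)|$ follows, since $E_h([n])\ge n^{2h-1}/h$.
\end{proof}

\section{Concluding remarks and open problems}\label{s:further}

The proofs are effective, but we have not tried to make the threshold for $n$ in Theorems~\ref{t:gaps} and~\ref{t:exact} small. The secondary terms in Theorem~\ref{t:gaps} come from the two ends of the sets $\Omega_j$, which Lemma~\ref{l:bounds} and Proposition~\ref{p:interval} locate only up to constant multiples of $j^{3/2}$.

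\begin{problem}
Does $j^{-3/2}\min\Omega_j$ converge as $j\to\infty$? Are both secondary terms in Theorem~\ref{t:gaps} asymptotic to constant multiples of $n^{5/4}$?
\end{problem}

For $h\ge3$, Theorem~\ref{t:higher} determines the size of $\cE_h(n)$ asymptotically, but not the set itself, and we do not expect either exceptional window to be optimal. The clusters of Section~\ref{s:main} merge when the weight reaches about $\sqrt n$. The same behaviour for general $h$ would give a positive answer to the following question.

\begin{problem}
Let $h\ge3$. Is there a constant $C_h'$ such that $\cE_h(n)$ contains every integer congruent to $n$ modulo $m_h$ between $\frac12E_h([n])$ and $E_h([n])-C_h'n^{2h-5/2}$?
\end{problem}

Finally, the sets built by free unions are very spread out. It would be interesting to know the least $N$ such that every element of $\cE_2(n)$ is the energy of an $n$-element subset of $[N]$. For sumset sizes, questions of this type are discussed in \cite{Nathanson}.

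\appendix

\section{Proof of Lemma~\ref{l:formula}}\label{s:formula}

The formula is trivial for $Y=\emptyset$. Let $Y^+=Y\cup\{y\}$, where $y$ exceeds every element of $Y$. Put $w=w(Y)$ and
\[
    P=\{y-u:u\in S_Y,\ u<y\},\qquad x=|P|,\qquad G=\N\setminus P.
\]
The sets $S_Y$ and $S_{Y^+}$ agree below $y$, and the elements of $G$ less than $y$ are those of $y-Y$. Hence
\[
    \kappa:=|\{(g,g')\in G^2:g+g'\in P\}|=K(Y^+)-K(Y).
\]
On passing from $Y$ to $Y^+$, the right-hand side of the claimed formula increases by $x^2+x+2w-\kappa$. We must show that $\Phi$ increases by the same amount.

The pairs $(g,p)\in G\times P$ with $g<p$ correspond to the pairs $(y',u)\in Y\times S_Y$ with $u<y'$, via $g=y-y'$ and $p=y-u$. There are $w$ of them, and $\nu_t(Y)$ of them have $p-g=t$. Counting the positive integers up to each $p\in P$ gives
\[
    \sum_{p\in P}p=\binom{x+1}2+w.
\]
Exactly $\kappa$ of these pairs have $p-g\in G$, so
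\[
    \sum_{t\in P}\nu_t(Y)=w-\kappa.
\]
Since $\nu_t(Y^+)=\nu_t(Y)+1_P(t)$, the sum $\sum_t(t\nu_t+\nu_t^2)$ increases by
\[
    \binom{x+1}2+w+x+2(w-\kappa).
\]
Finally, $T(Y^+)-T(Y)$ is the number of pairs $(p,p')\in P^2$ with $p+p'\in P$. Each element of $P$ can be written as an ordered sum of two positive integers, and we exclude the representations with a summand in $G$. By inclusion--exclusion,
\[
    T(Y^+)-T(Y)=\sum_{p\in P}(p-1)-2w+\kappa=\binom x2-w+\kappa.
\]
The last two displays add up to $x^2+x+2w-\kappa$, as required. The congruence in the lemma follows from $\sum_kx_k^2\equiv w(Y)\pmod2$. \qed

\end{document}
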